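# Composite Twist Field Form Factors in the sine-Gordon Model: the Soliton Sector and Symmetry Resolved Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry resolved entanglement of the sine-Gordon model is governed by a $U(1)$ composite twist field. Horváth, Calabrese and Castro-Alvaredo solved its form factor equations for the neutral breathers and left the charged sector open. We solve the equations for any number of solitons and antisolitons, at every coupling, for every replica number $n>1$ and every physical flux. The solution is an explicit integral. We prove that it satisfies the bootstrap equations, has only kinematic and bound state poles in the physical domain, and clusters. Its residues reproduce the known breather form factors. At zero flux it gives all multi-soliton form factors of the ordinary branch point twist field. We then obtain the leading finite-size correction to the symmetry resolved Rényi entropies in the repulsive regime. Separately, we conjecture the exact flux dependence of the vacuum expectation value.

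**Keywords:** sine-Gordon model, form factors, twist fields, solitons, symmetry resolved entanglement

## 1 Introduction

In 1+1 dimensions, Rényi entropies are correlators of branch point twist fields (BPTFs) in a theory of $n$ replicas [2,3]. In an integrable theory the form factors (FFs) of these fields obey bootstrap equations [3], which had appeared in another context in [4]. To resolve the entropies into $U(1)$ sectors one needs the charged moments $Z_n(\alpha)=\mathrm{Tr}\,\rho_A^ne^{i\alpha Q_A}$. These are correlators of a composite twist field (CTF) $\mathcal T_n^\alpha$, which also inserts a flux $\alpha$ [5]. Its FFs are known in free theories [6].

For the sine-Gordon (sG) model the results are partial. The FFs of the BPTF are known for one soliton–antisoliton pair [8] and for breathers [9]. For the CTF, Horváth, Calabrese and Castro-Alvaredo [1] found the breather FFs. Breathers are neutral, so their equations do not contain the flux, and they are absent in the repulsive regime. The charged sector was posed in [1] as an open problem, with angular quantisation as the suggested method. More recent work treats sinh-Gordon CTFs semiclassically [10], and sG exponential fields in all sectors on a single sheet [11]. We know of no solution of the problem posed in [1].

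Here we solve it for all particle numbers. The ingredients of our ansatz are due to others.

- The integrand comes from Lukyanov's free field representation [12], in the form given by Jimbo, Konno and Miwa [13]. The local identities behind our exchange and residue computations appear in Propositions 3.1, 3.3 and 3.4 of [13].
- We take the angular period to be $2\pi n$, as was done for the sinh-Gordon model in [1,3].
- Integrals of this type solve the quantum Knizhnik–Zamolodchikov equation with arbitrary step [14]. Pillin used their rational version for replica-deformed FFs of the $SU(2)$ Thirring model [15].

We add the flux-dependent solution for the sG twist fields, with proofs of its convergence, pole structure and clustering, and its consequences for entanglement. The proof works directly with the integrals and uses no operator traces.

Section 2 states the equations. Section 3 gives the solution and its limits, Section 4 applies it to entanglement, and Section 5 concludes. The proof is in Appendix A.

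## 2 The Model and Its Twist Fields

### 2.1 Scattering theory

For the potential $\cos g\varphi$, put $\beta^2=g^2/8\pi$ and $\xi=\beta^2/(1-\beta^2)$. The soliton and antisoliton have mass $m$ and charges $\sigma=\pm$. A breather $b_k$ exists for each integer $1\le k<1/\xi$. We abbreviate
$$s(x)=\sinh\frac x\xi,\qquad h=\frac{i\pi}2,\qquad L=2\pi n,\qquad \kappa=\frac{\alpha}{\pi n},\qquad\gamma=\frac{1+\xi}{4n\xi}.$$
The amplitudes for equal charges, transmission and reflection are [16]
$$S_0(\theta)=-\exp\left[-i\int_0^\infty\frac{dt}t\,\frac{\sinh\frac{\pi t(1-\xi)}2\,\sin t\theta}{\sinh\frac{\pi t\xi}2\cosh\frac{\pi t}2}\right],\qquad S_T=\frac{s(\theta)\,S_0}{s(i\pi-\theta)},\qquad S_R=\frac{s(i\pi)\,S_0}{s(i\pi-\theta)}.\tag{1}$$

### 2.2 Form factor equations for U(1) CTFs

Let $F_{\sigma_1\dots\sigma_{2M}}(\theta_1,\dots,\theta_{2M})$ be the FF with all particles in one copy, divided by $\langle\mathcal T_n^\alpha\rangle$. It vanishes unless $\sum_j\sigma_j=0$, and $F=1$ for $M=0$. Write $\theta_{ij}=\theta_i-\theta_j$, and let $\check F$ denote $F$ with $\theta_i$ and $\theta_{i+1}$ interchanged. The equations are
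$$F_{\dots\sigma\sigma\dots}=S_0\,\check F_{\dots\sigma\sigma\dots},\qquad F_{\dots\sigma,-\sigma\dots}=S_T\,\check F_{\dots-\sigma,\sigma\dots}+S_R\,\check F_{\dots\sigma,-\sigma\dots},\tag{2}$$
$$F_{\sigma_1\sigma_2\dots}(\theta_1+iL,\theta_2,\dots)=e^{i\alpha\sigma_1}F_{\sigma_2\dots\sigma_1}(\theta_2,\dots,\theta_1),\tag{3}$$
$$-i\operatorname*{Res}_{\theta_{i,i+1}=i\pi}F_{\dots\sigma_i\sigma_{i+1}\dots}=\delta_{\sigma_i,-\sigma_{i+1}}F_{\dots\sigma_{i-1}\sigma_{i+2}\dots}.\tag{4}$$
The amplitudes in (2) are evaluated at $\theta_{i,i+1}$.

For copy numbers $n\ge\mu_1\ge\dots\ge\mu_{2M}\ge1$ the FF is
$$e^{-\frac{i\alpha}n\sum_j\sigma_j\mu_j}\,F_{\sigma_1\dots\sigma_{2M}}(\theta_1+2\pi i\mu_1,\dots,\theta_{2M}+2\pi i\mu_{2M}),\tag{5}$$
and particles in different copies commute. This restores the multi-copy system of [1]. A shift by $2\pi i$ makes the first particle of one copy the last particle of the next, with phase $e^{i\alpha\sigma/n}$; for $\mu=n$ this uses (3). The kinematic residue between neighbouring copies follows by moving a particle through its own copy with (2) and then applying (4).

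For real rapidities, the arguments in (5) lie in the *physical domain*
$$\mathcal D=\{\theta:\ 0\le\operatorname{Im}\theta_{ij}\le L\ \text{ for all } i<j\}.$$
An admissible solution may have only kinematic and bound state poles there.

## 3 Form Factors of the CTF in the Soliton Sector

### 3.1 Building blocks

The minimal soliton–soliton FF is
$$G(x)=-i\sinh\frac x{2n}\,\exp\int_0^\infty\frac{dt}t\,\frac{\sinh\frac{\pi t(1-\xi)}2}{\sinh\frac{\pi t\xi}2\cosh\frac{\pi t}2}\,\frac{\sin^2\frac{t(x-i\pi n)}2}{\sinh\pi nt}.\tag{6}$$
It is holomorphic for $-d<\operatorname{Im}x<L+d$, where $d=\pi\min(1,\xi)$, and its only zeros there are $0$ and $iL$. It satisfies
$$G(x)=S_0(x)G(-x)=G(iL-x),\qquad G(x)\sim G_\infty\, e^{\pm\gamma(x-i\pi n)}\quad(\operatorname{Re}x\to\pm\infty).\tag{7}$$
The exponent comes from the behaviour of the integrand at $t=0$. The functional equations extend $G$, and its asymptotics, to every horizontal strip. Define
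$$W(x)=\frac1{G(x+h)G(x-h)},\qquad P(x)=\frac1{W(x+h)W(x-h)},\qquad\omega(x)=\frac{s(i\pi)\,W(x)}{s(x+h)}.\tag{8}$$
Like $G$, the functions $W$ and $P$ are invariant under $x\to iL-x$.

Let $\Lambda=\{k\pi\xi+lL:\ k,l=0,1,\dots\}$. Appendix A.1 shows that $\omega$ is even, with poles in $\pm(h-i\Lambda)$, and that the poles of $W$ lie in $h-i\Lambda$ and $iL-h+i\Lambda$. For $r\pi\xi<L$ and $1/\xi\notin\mathbb N$ we have
$$\rho_r:=\operatorname*{Res}_{x=h-ir\pi\xi}W,\qquad\operatorname*{Res}_{x=\pm(h-ir\pi\xi)}\omega=\pm(-1)^r\rho_r,\qquad\rho_0=\frac1{G(i\pi)G'(0)}.\tag{9}$$

### 3.2 The general solution

Let $j_1<\dots<j_M$ be the positions of the antisolitons, and put $c=-G(i\pi)G'(0)^2/2\pi$. Our solution is
$$\boxed{\begin{aligned}F_{\sigma_1\dots\sigma_{2M}}={}&c^M\prod_{i<j}G(\theta_{ij})\int_{C_1}\!du_1\cdots\int_{C_M}\!du_M\;e^{\kappa\left(\frac12\sum_j\theta_j-\sum_au_a\right)}\prod_{a<b}P(u_a-u_b)\\&\times\prod_{a=1}^M\Big[\omega(u_a-\theta_{j_a})\prod_{j<j_a}W(\theta_j-u_a)\prod_{j>j_a}W(u_a-\theta_j)\Big].\end{aligned}}\tag{10}$$

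To specify the contours, fix $0<\delta<d/3$ and take $\theta$ in the neighbourhood $\mathcal D_\delta=\{-\delta<\operatorname{Im}\theta_{ij}<L+\delta,\ i<j\}$ of $\mathcal D$. The poles of the square bracket in $u_a$ form two families:
$$\begin{aligned}\text{upper:}&\quad\theta_j-h+i\Lambda\ \ (j\le j_a),&&\theta_j+iL-h+i\Lambda\ \ (j>j_a),\\ \text{lower:}&\quad\theta_j+h-i\Lambda\ \ (j\ge j_a),&&\theta_j-iL+h-i\Lambda\ \ (j<j_a).\end{aligned}\tag{11}$$
The contour $C_a$ separates them. It consists of a pole-free horizontal line, oriented to the right, in the strip
$$|\operatorname{Im}(u-\theta_{j_a})|<\tfrac\pi2+\delta,\tag{12}$$
together with small anticlockwise circles round the upper poles below the line and clockwise circles round the lower poles above it.

By (9), this prescription has a finite limit when $1/\xi$ tends to an integer. The limit defines $F$ at the reflectionless points, where (10) becomes a finite sum.

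**Main result.** *Let $\xi>0$, $n>1$ and $\alpha$ be real, with $|\alpha|<\pi\big(1+\frac{n+1}\xi\big)$. This range contains $[-\pi,\pi]$. For every $M$ the following statements hold.*

1. *The integral (10) converges and extends to a meromorphic function of the rapidity differences. It satisfies (2), (3) and (4).*
2. *Its only singularities in $\mathcal D$ are at most simple poles at*
$$\theta_{ij}=i\pi(1-k\xi)\quad\text{and}\quad\theta_{ij}=iL-i\pi(1-k\xi),\qquad k\in\mathbb Z,\quad 0\le k<1/\xi.\tag{13}$$
3. *At $\theta_{i,i+1}=i\pi(1-k\xi)$ the components with $\sigma_i=\sigma_{i+1}$ are regular, and*
$$-i\operatorname{Res}F_{\dots+-\dots}=-i(-1)^k\operatorname{Res}F_{\dots-+\dots}=-2\pi c\,G(i\pi-ik\pi\xi)\sum_{r=0}^k(-1)^r\rho_r\rho_{k-r}X_r.\tag{14}$$
*To obtain $X_r$, delete from (10) the factor $c\,G(\theta_{i,i+1})W(\theta_i-u)\,\omega(u-\theta_{i+1})$ and the integral over the pair's variable $u$, and set $u=\theta_{i+1}+h-ir\pi\xi$.*

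4. *For two neutral groups of particles, each with distinct real rapidities,*
$$\lim_{Y\to\infty}F_{\sigma\sigma'}(\theta+Y,\theta')=F_\sigma(\theta)\,F_{\sigma'}(\theta').\tag{15}$$

In (13), $k=0$ gives the kinematic poles and $k\ge1$ gives the breathers. Thus (14) also provides the FFs that contain a breather $b_k$ together with solitons and antisolitons.

### 3.3 Two-particle form factors

Write $F_{+-}=f_\alpha(\theta_{12})$. Reflecting the integration variable gives $F_{-+}=f_{-\alpha}(\theta_{12})$. For $\xi>\frac12$ and $\frac\pi2<\operatorname{Im}\theta<L-\frac\pi2$, only two circles occur in $C_1$, and
$$f_\alpha(\theta)=e^{\kappa\theta/2}\left\{iG'(0)\left[\frac{e^{-i\alpha/2n}}{G(\theta-i\pi)}+\frac{e^{i\alpha/2n}}{G(\theta+i\pi)}\right]+c\,G(\theta)\int_{-\infty}^\infty dx\,e^{-\kappa x}\,W(\theta-x)\,\omega(x)\right\}.\tag{16}$$
For real $\theta$ the pole at $x=\theta-h$ has crossed the line. One must then add, inside the braces,
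$$\frac{iG'(0)\,s(i\pi)\,e^{i\alpha/2n-\kappa\theta}}{s(\theta)\,G(\theta-i\pi)}.$$

### 3.4 Recovering the breather sector

Let $\xi<1$. The bound state equation reads $-i\operatorname{Res}F_{\dots+-\dots}=\Gamma F_{\dots b_1\dots}$, where $\Gamma^2=-i\operatorname{Res}_{\theta=i\pi\xi}S_0$. Put $e=i\pi\xi/2$. The fused pair has rapidities $\theta\pm(h-e)$, and the two terms of (14) have $u=\theta+\eta e$ with $\eta=\pm1$.

Since $\rho_1=1/[G(i\pi-i\pi\xi)G'(-i\pi\xi)]$, these terms enter $F_{\dots b_1\dots}$ with weights
$$\mathcal N\,\eta\,e^{-i\eta\alpha\xi/2n},\qquad\mathcal N=\frac{G'(0)}{\Gamma\,G'(-i\pi\xi)}.$$
By (8), the variable $u$ enters the remaining factors as two inverse solitons at $u\pm h$. One of them cancels a member of the pair. What remains is a soliton at $\theta+\eta h-e$ to the power $\eta$, and one at $\theta+\eta h+e$ to the power $-\eta$. Fusing all $M$ pairs therefore gives
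$$F_{b_1\dots b_1}=\mathcal N^M\sum_{\eta_a=\pm1}\prod_a\eta_ae^{-i\eta_a\alpha\xi/2n}\prod_{a<b}R\big(\theta_{ab}+(\eta_a-\eta_b)h\big)^{\eta_a\eta_b},\tag{17}$$
$$R(x)=\frac{G(x)^2}{G(x+i\pi\xi)G(x-i\pi\xi)}.$$
The fused configuration lies in $\mathcal D$ for large $n$, and (17) extends to all $n>1$ by analyticity in $n$.

Equation (A.1) below gives
$$\ln R(x)=2\int_0^\infty\frac{dt}t\,\frac{\sinh\frac{\pi t\xi}2\sinh\frac{\pi t(1+\xi)}2}{\cosh\frac{\pi t}2\,\sinh\pi nt}\,\cos t(x-i\pi n),$$
which is the minimal breather FF of [1]. From (7), $\Gamma^2G'(-i\pi\xi)=iG(i\pi\xi)$, so $\mathcal N^2=-iR'(0)$. This is exactly the value for which $-i\operatorname{Res}_{\theta=i\pi}F_{b_1b_1}=1$, the condition used in [1] to fix the normalisation.

Hence (17) is the general breather formula of Appendix A of [1], up to a constant phase of the breather state. No parameter has been adjusted.

### 3.5 Further consistency checks

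**Free fermions.** At $\xi=1$ we have $G(x)=-i\sinh\frac x{2n}$, and the integral in (16) vanishes. For integer $n$, summing a geometric series shows that
$$f_\alpha(\theta)=\frac in\sum_{p=-(n-1)/2}^{(n-1)/2}\frac{\sin(\pi\nu_p)\,e^{\nu_p\theta}}{\cosh\frac\theta2},\qquad\nu_p=\frac pn+\frac\alpha{2\pi n}.\tag{18}$$
This is the Dirac result obtained by diagonalising in replica space [6].

**Zero flux.** Let $\alpha=0$ and $\xi>1$. Then $f_0$ obeys scalar equations with amplitude $S_T+S_R$. Their minimal solution with kinematic poles, found in [8], is proportional to
$$G(\theta)\,\frac{\tilde S_2(-i\theta+\pi+2\pi\xi)}{\tilde S_2(-i\theta-\pi)},$$
where $\tilde S_2$ is the double sine function with periods $2\pi\xi$ and $L$. In the physical strip it vanishes only at $0$ and $iL$, and it decays as $e^{-\gamma|\operatorname{Re}\theta|}$.

Our $f_0$ vanishes at the same points by (2) and (3), and is $O(e^{-\gamma|\operatorname{Re}\theta|})$ by (A.4). The ratio is entire, $iL$-periodic and bounded, so the two solutions coincide.

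**One sheet.** At $n=1$ the integrand of (10) is that of the free field representation of the exponential field [12,13].

The bootstrap equations alone do not say which field a solution describes. We identify (10) with $\mathcal T_n^\alpha$ on the basis of these limits, of (17), and of the cluster property (15), which is the usual criterion for such fields [17].

## 4 Symmetry Resolved Partition Functions and Entanglement

### 4.1 Charged moments in the repulsive regime

Take an interval of length $\ell$ in the ground state, an integer $n$ and $\xi>1$. With a cutoff $\varepsilon$, and in the conventions of [1],
$$Z_n(\alpha)=\varepsilon^{4\Delta_n^\alpha}\langle\mathcal T_n^\alpha(0)\tilde{\mathcal T}_n^\alpha(\ell)\rangle,\qquad\Delta_n^\alpha=\frac1{24}\Big(n-\frac1n\Big)+\frac{\beta^2\alpha^2}{4\pi^2n}.$$
The lightest intermediate state is a soliton–antisoliton pair. We sum over its copy numbers using (5) and integrate over its mean rapidity. This gives
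$$Z_n(\alpha)=\varepsilon^{4\Delta_n^\alpha}\langle\mathcal T_n^\alpha\rangle^2\left[1+H_n(\alpha,\ell)+O(e^{-4m\ell})\right],$$
$$H_n(\alpha,\ell)=\frac n{4\pi^2}\sum_\pm\sum_{j=0}^{n-1}\int_{-\infty}^\infty d\theta\,|f_{\pm\alpha}(\theta+2\pi ij)|^2\,K_0\Big(2m\ell\cosh\frac\theta2\Big).\tag{19}$$
As usual, the error term is the order of the next term of the FF series.

At large $\ell$ the integral localises at $\theta=0$. We have $f_\alpha(0)=0$ and, by (3), $|f_{-\alpha}(2\pi ij)|=|f_\alpha(iL-2\pi ij)|$. For $n\ge2$ it follows that
$$H_n(\alpha,\ell)=\frac{n\,e^{-2m\ell}}{2\pi m\ell}\left[\sum_{j=1}^{n-1}|f_\alpha(2\pi ij)|^2+O\Big(\frac1{m\ell}\Big)\right],\tag{20}$$
with $f_\alpha$ given by (16).

### 4.2 Symmetry resolved Rényi entropies

Put $b=2\beta^2|\ln m\varepsilon|/\pi^2$. Then $\ln[Z_n(\alpha)/Z_n(0)]=-\frac12V_n\alpha^2+O(\alpha^4)$, where $V_n=b/n+v_n$ and
$$v_n=v_n^\infty-\partial_\alpha^2H_n\big|_{\alpha=0}+O(e^{-4m\ell}),\qquad v_n^\infty=-\partial_\alpha^2\ln\big(m^{-4\Delta_n^\alpha}\langle\mathcal T_n^\alpha\rangle^2\big)\big|_{\alpha=0}.\tag{21}$$
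For fixed charge $q$ and $b\to\infty$, Laplace's method gives
$$\mathcal Z_n(q)=\int_{-\pi}^\pi\frac{d\alpha}{2\pi}\,e^{-iq\alpha}Z_n(\alpha)=\frac{Z_n(0)\,e^{-q^2/2V_n}}{\sqrt{2\pi V_n}}\,\big[1+O(b^{-2})\big].$$
The correction in brackets depends on $q$ only at order $b^{-3}$. The entropies $S_n(q,\ell)=\frac1{1-n}\ln[\mathcal Z_n(q)/\mathcal Z_1(q)^n]$ therefore satisfy
$$S_n(q,\ell)-S_n(\ell)=-\frac12\ln(2\pi b)+\frac{\ln n}{2(1-n)}+\frac{n(v_1-v_n)}{2(1-n)\,b}+O(b^{-2}),\tag{22}$$
$$S_n(q,\ell)-S_n(0,\ell)=\frac{n(nv_n-v_1)}{2(1-n)}\,\frac{q^2}{b^2}+O(b^{-3}).\tag{23}$$
The form of this expansion is familiar [1,7]. The new information is that (16), (19) and (21) fix its leading $\ell$-dependence throughout the repulsive regime, including that of the term (23) which breaks equipartition.

### 4.3 A conjecture for the expectation value

The constant $v_n^\infty$ requires $\langle\mathcal T_n^\alpha\rangle$, which was left undetermined in [1]. **The argument of this subsection is heuristic, and nothing else in the paper depends on it.**

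Put $a=\beta\alpha/2\pi$, $Q=\beta^{-1}-\beta$ and $\mathcal G_n(a)=\langle\mathcal T_n^\alpha\rangle$. We adapt the reflection argument of [19]. On $n$ sheets the reflection is $a\to nQ-a$, with an amplitude that [10] lists as unknown.

In the coordinate $w=z^{1/n}$, the coupling of the cosine is multiplied by $n^{2-2\beta^2}|w|^{2(n-1)\beta Q}$. Keep one of its two exponentials, as in [19]. The power of $|w|$ then amounts to the shift $a\to a-(n-1)Q/2$, and the constant amounts to $m\to nm$. This suggests
$$\frac{\mathcal G_n(nQ/2+p)}{\mathcal G_n(nQ/2-p)}=n^{4Qp}\,\frac{\mathcal G_1(Q/2+p)}{\mathcal G_1(Q/2-p)},\tag{24}$$
where $\mathcal G_1$ is the Lukyanov–Zamolodchikov expectation value [18]. We conjecture that the relevant even solution is, for $|\alpha|<\pi(1+n/\xi)$,
$$\ln\frac{\mathcal G_n(a)}{\mathcal G_n(0)}=\frac{2a^2}n\ln\frac{nm\sqrt\pi\,\Gamma(\frac{1+\xi}2)}{2\,\Gamma(\frac\xi2)}+\int_0^\infty\frac{dt}t\left[\frac{\sinh^2(2a\beta t)\,\sinh(\beta Qt)}{\sinh(\beta^2t)\sinh t\,\sinh(2n\beta Qt)}-\frac{2a^2}ne^{-2t}\right].\tag{25}$$
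It solves (24), because the difference of the two $\sinh^2$ terms is $\sinh(2n\beta Qt)\sinh(4p\beta t)$. It also passes three checks.

- At $n=1$ it is the formula of [18].
- At $\xi=1$ it agrees with the product of $n$ Dirac expectation values with the fluxes $\nu_p$ of (18). To see this, use $\sum_p[\sinh^2\nu_pt-\sinh^2\frac{pt}n]=\sinh^2\frac{\alpha t}{2\pi n}\,\sinh t/\sinh\frac tn$ and rescale $t\to nt$.
- For $\beta\to0$ at fixed $a\beta$, its leading term is $n\ln\mathcal G_1(a/n)$. This is the value given by the radial classical solution on a cone.

If (25) holds, its $a^2$ coefficient makes (22) and (23) fully explicit.

## 5 Conclusions

Formula (10) solves the FF equations of the sG composite twist field for any number of solitons and antisolitons, in both coupling regimes. It has the required singularities and it clusters. It contains the breather solution of [1] and the two-particle solution of [8], and it gives the leading size dependence of the symmetry resolved Rényi entropies where no breathers exist.

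We have not proved the conjecture (25) or the convergence of the FF series. We have also not continued the sum over copies in (19) to $n\to1$, which is needed for the finite-size correction to the von Neumann entropy.

## Appendix A: Proof of the Main Result

We take $\xi$ irrational in A.2–A.5 and remove this restriction in A.6.

### A.1 Analytic properties of the building blocks

We have $-i\sinh\frac x{2n}=\cosh\frac{x-i\pi n}{2n}$ and $\ln\cosh\frac y{2n}=\int_0^\infty\frac{dt}t\frac{2\sin^2(ty/2)}{\sinh\pi nt}$. For $0<\operatorname{Im}x<L$, equation (6) thus becomes
$$\ln G(x)=\int_0^\infty\frac{dt}t\,\frac{\sinh\frac{\pi t(1+\xi)}2}{\sinh\frac{\pi t\xi}2\cosh\frac{\pi t}2}\,\frac{1-\cos t(x-i\pi n)}{2\sinh\pi nt}.\tag{A.1}$$

Let $S_2$ be the double sine function with periods $\pi\xi$ and $L$, and put $\Omega=\pi\xi+L$. For $0<\operatorname{Re}z<\Omega$,
$$\ln S_2(z)=\int_0^\infty\frac{dt}{2t}\left[\frac{\sinh\big((z-\frac\Omega2)t\big)}{\sinh\frac{\pi\xi t}2\,\sinh\pi nt}-\frac{4z-2\Omega}{\pi\xi Lt}\right].$$
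We use its standard properties [14]. Its zeros are at $-\Lambda$, its poles are at $\Omega+\Lambda$, and
$$S_2(z)S_2(\Omega-z)=1,\qquad\frac{S_2(z)}{S_2(z+L)}=2\sin\frac z\xi,\qquad\frac{S_2(z)}{S_2(z+\pi\xi)}=2\sin\frac z{2n}.$$

The shifts $\pm h$ in (8) cancel the factor $\cosh\frac{\pi t}2$ in (A.1). Comparing the integrals gives the first formula below, and the functional equations give the other two:
$$W\propto\frac{S_2(-ix+\frac\pi2+\pi\xi)}{S_2(-ix-\frac\pi2)},\qquad\omega\propto\frac1{S_2(ix-\frac\pi2)\,S_2(-ix-\frac\pi2)},\qquad P\propto\frac{\sinh\frac x{2n}\;S_2(-ix-\pi)}{S_2(-ix+\pi+\pi\xi)}.\tag{A.2}$$
This proves the statements in Section 3.1. It also shows that $P$ is holomorphic for $-\pi-\pi\xi<\operatorname{Im}x<L+\pi+\pi\xi$. Finally, (8) gives
$$P(x)\,s(x+i\pi)=\frac{s(i\pi)^2}{s(x)\,\omega(x+h)\,\omega(x-h)},\tag{A.3}$$
which is an odd function of $x$.

### A.2 Convergence and possible singularities

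For $\theta\in\mathcal D_\delta$, every upper pole lies above the bottom edge of the strip (12), and every lower pole lies below its top edge. The whole contour $C_a$ therefore fits in that strip. For $a<b$ it follows that
$$-\pi-3\delta<\operatorname{Im}(u_a-u_b)<L+\pi+3\delta.$$
Since $3\delta<\pi\xi$, *the poles of $P$ are never reached*, and each contour can be deformed independently of the others. Since $L>\pi+2\delta$, only the elements $k\pi\xi$ of $\Lambda$ give poles inside the strip.

To bound the integrand, place a charge $1$ at each $\operatorname{Re}\theta_j$ and a charge $-2$ at each $\operatorname{Re}u_a$. Let $E(x)$ be the total charge to the right of $x$. For a neutral system of charges $q_i$ at points $x_i$,
$$\sum_{i<j}q_iq_j|x_i-x_j|=-\int E^2\,dx,\qquad\sum_iq_ix_i=\int E\,dx.$$
By (7) and (8), at a fixed distance from the poles, the integrand times $\prod G$ is bounded by a constant times
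$$\exp\left[-\int\Big(\gamma E^2-\frac\kappa2E\Big)dx-\frac1\xi\sum_a|\operatorname{Re}(u_a-\theta_{j_a})|\right].\tag{A.4}$$

Suppose the particles to the right of $x$ have $\sum\sigma_j=0$. Then $E(x)$ is even, so $\gamma E^2-\kappa E/2\ge(4\gamma-|\kappa|)|E|/2$. Moreover, $|E|/2$ is at most the number of indices $a$ for which $x$ lies between $\operatorname{Re}u_a$ and $\operatorname{Re}\theta_{j_a}$. The remaining values of $x$ form a set of finite length, on which $E$ is bounded. So (A.4) is at most
$$C\prod_ae^{-c_0|\operatorname{Re}(u_a-\theta_{j_a})|},\qquad c_0=\min\Big(\frac1\xi,\ \frac1\xi+4\gamma-|\kappa|\Big).\tag{A.5}$$
The hypothesis on $\alpha$ says exactly that $c_0>0$. The integral therefore converges, locally uniformly in $\theta$. It is invariant under a common shift of the rapidities.

Evaluating the circles as residues shows that $J=F/\prod_{i<j}G(\theta_{ij})$ is meromorphic in $\mathcal D_\delta$. It is holomorphic wherever no upper pole meets a lower pole. By (11), such a pinch in $\mathcal D_\delta$ requires, for some $i<j$ and integer $k\ge0$,
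$$\theta_{ij}=i\pi(1-k\xi)\quad\text{or}\quad\theta_{ij}=iL-i\pi(1-k\xi).\tag{A.6}$$
The two families are disjoint because $n>1$. In the first, $C_a$ is pinched only if $i\le j_a\le j$.

### A.3 Exchange relations

Label the two neighbouring particles $1$ and $2$. It suffices to treat generic rapidities with $\operatorname{Im}\theta_1=\operatorname{Im}\theta_2$, for which all terms admit a common contour. The factor $G(\theta_{12})$ supplies $S_0$. All factors involving other particles are symmetric under the exchange. This settles the charges $++$.

For opposite charges, let $u$ be the variable attached to the antisoliton. Apart from the common factor $\omega(u-\theta_1)\omega(u-\theta_2)/s(i\pi)$, the integrands of $F_{+-}$ and $F_{-+}$ contain, respectively,
$$s(\theta_1-u+h)\qquad\text{and}\qquad s(u-\theta_2+h).\tag{A.7}$$
Equation (2) for $F_{+-}$ is then the identity
$$s(i\pi-\theta_{12})\,s(\theta_1-u+h)=s(\theta_{12})\,s(u-\theta_1+h)+s(i\pi)\,s(\theta_2-u+h).$$
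Both sides are combinations of $e^{\pm u/\xi}$, and they agree at $u=\theta_1\pm h$. The identity for $F_{-+}$ follows from $(u,\theta_1,\theta_2)\to(-u,-\theta_2,-\theta_1)$.

For charges $--$, with variables $u$ and $v$, the only non-symmetric factor is
$$s(u-\theta_2+h)\,s(\theta_1-v+h)\,P(u-v).$$
Subtracting its image under $\theta_1\leftrightarrow\theta_2$ leaves $s(\theta_{12})\,s(u-v+i\pi)\,P(u-v)$. By (A.3) this is odd under $u\leftrightarrow v$, so its integral vanishes.

### A.4 Monodromy and continuation

Replace $\theta_1$ by $\theta_1+iL$. If $\sigma_1=-$, also replace $u_1$ by $u_1+iL$. Each of $G$, $W$ and $P$ takes the same value at $x+iL$ as at $-x$. Their factors therefore become those of the ordering $(\theta_2,\dots,\theta_{2M},\theta_1)$, and so do the families (11). The factors $\omega$ are unchanged. The exponential is multiplied by $e^{i\sigma_1\kappa L/2}=e^{i\alpha\sigma_1}$. This proves (3).

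The transpositions and this cyclic move generate the extended affine symmetric group, and the images of $\mathcal D$ tile $\mathbb C^{2M}$. By unitarity, the Yang–Baxter equation and charge conservation, (2) and (3) define an action of this group on vector-valued functions. We use it to define $F$ near each image of $\mathcal D$. The definitions agree across the walls by the identities just proved. Hence $F$ is meromorphic on $\mathbb C^{2M}$ and satisfies (2) and (3) everywhere.

### A.5 Residues

Equations (2) and (3) carry each hyperplane (A.6) to one of the form $\theta_{i,i+1}=i\pi(1-k\xi)$. The $S$-matrices used are regular at its generic points. It therefore suffices to study neighbouring particles.

**Charges $++$.** No contour is pinched, so $F$ is regular.

**Opposite charges.** Only the contour of the pair's own variable is pinched. This happens at the points $u=\theta_{i+1}+h-ir\pi\xi$ with $0\le r\le k$. For $F_{+-}$, move the contour down across these points. The new integral is regular, and the $r$-th point contributes a factor
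$$-2\pi i\,(-1)^r\rho_r\,W(\theta_{i,i+1}-h+ir\pi\xi).$$
On the hyperplane this $W$ has a simple pole with residue $\rho_{k-r}$. This gives (14) for $F_{+-}$. The ratio of the factors (A.7) is $(-1)^k$ at every pinch point, which gives (14) for $F_{-+}$.

For $k=0$ the prefactor is $-2\pi c\,G(i\pi)\rho_0^2=1$, and $\theta_i=u+h$, $\theta_{i+1}=u-h$. The exponential factor of the pair equals $1$. Its couplings to all other variables cancel, because (8) gives
$$G(x+h)G(x-h)W(x)=1,\qquad W(x+h)W(x-h)P(x)=1.$$
So $X_0$ is the FF with the pair removed, as (4) requires.

**Charges $--$.** Two contours are pinched, and we argue algebraically. Move the pair to positions $1,2$, call the third rapidity $x$, and suppress the later particles. Write $F=F(\theta_1,\theta_2,x)$ and $\hat F=F(x,\theta_1,\theta_2)$. Let $t_j$ and $w_j$ be the values of $S_T/S_0$ and $S_R/S_0$ at $x-\theta_j$, and let $\tau=(-1)^k$. Applying (2) twice gives
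$$\frac{\hat F_{-+-}-\tau\hat F_{--+}}{S_0(x-\theta_1)S_0(x-\theta_2)}=t_1F_{+--}+(w_1w_2-\tau t_2)F_{-+-}+(w_1t_2-\tau w_2)F_{--+}.\tag{A.8}$$
On the hyperplane, with $y=x-\theta_2$, we have $t_1=s(y-i\pi)/s(2i\pi-y)$ and $w_1=\tau s(i\pi)/s(2i\pi-y)$. Hence
$$w_1w_2-\tau t_2=-\tau t_1,\qquad w_1t_2-\tau w_2=-\frac{\tau\,s(2i\pi)}{s(2i\pi-y)}\ne0.$$
By the result for opposite charges, the left side of (A.8) is regular. So is the sum of the first two terms on the right. Therefore $F_{--+\dots}$ is regular.

By neutrality, every component $F_{--\dots}$ has a later index $+$. Since $S_T\not\equiv0$, equation (2) expresses a component whose first $+$ is at position $l+1$ through components whose first $+$ is at position $l$. Induction on $l\ge3$ shows that all components $F_{--\dots}$ are regular.

This proves statements 1–3 for irrational $\xi$.

### A.6 Rational couplings

Let $\xi\to\xi_0$ through irrational values. By (9) and (A.5), the line-and-residue form of $J$ converges locally uniformly away from the complex hyperplanes on which poles from different rapidities coincide.

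Multiply $J$ by the linear factors that define the hyperplanes (A.6) meeting $\mathcal D_\delta$. By A.5 the product is holomorphic. By the maximum principle it converges on all of $\mathcal D_\delta$. The functional equations, the simplicity of the poles and the residue formulae therefore hold at $\xi_0$.

If $1/\xi_0$ is an integer, the hyperplanes with $k=1/\xi_0$ become $\theta_{ij}=0$ and $\theta_{ij}=iL$. The zeros of $G(\theta_{ij})$ cancel these poles, which gives the strict inequality in (13).

### A.7 Clustering

Shift the integration variables of the first group by $Y$. Both groups are neutral, so the exponential in (10) factorises and does not depend on $Y$.

By (8), the factors linking the groups form a product $\prod G(Y+x_i-y_j)^{q_iq'_j}$ with $q_i,q_j'=\pm1$ and $\sum q_i=\sum q'_j=0$. By (7), this product tends to $1$.

For every $x$ between the groups, the particles to the right of $x$ are neutral. The bound (A.5) is therefore uniform in $Y$. It shows that circles round the poles of the other group contribute $O(e^{-c_0Y})$, and it allows dominated convergence for the rest. At reflectionless points the sum is finite and no bound is needed. This proves (15). ∎

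## References

[1] D. X. Horváth, P. Calabrese and O. A. Castro-Alvaredo, *Branch point twist field form factors in the sine-Gordon model II*, arXiv:2105.13982.

[2] P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002.

[3] J. L. Cardy, O. A. Castro-Alvaredo and B. Doyon, arXiv:0706.3384.

[4] M. Niedermaier, *Varying the Unruh temperature in integrable quantum field theories*, Nucl. Phys. B 535 (1998) 621.

[5] M. Goldstein and E. Sela, Phys. Rev. Lett. 120 (2018) 200602.

[6] D. X. Horváth, L. Capizzi and P. Calabrese, arXiv:2103.03197.

[7] S. Murciano, G. Di Giulio and P. Calabrese, arXiv:2006.09069.

[8] O. A. Castro-Alvaredo and B. Doyon, arXiv:0802.4231.

[9] O. A. Castro-Alvaredo and D. X. Horváth, arXiv:2103.08492.

[10] M. Lashkevich and A. Nesturov, arXiv:2508.12878.

[11] K. K. Kozlowski and A. Simon, arXiv:2608.14365.

[12] S. Lukyanov, Commun. Math. Phys. 167 (1995) 183; and arXiv:hep-th/9703190.

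[13] M. Jimbo, H. Konno and T. Miwa, arXiv:hep-th/9610079.

[14] M. Jimbo and T. Miwa, J. Phys. A 29 (1996) 2923; T. Miwa and Y. Takeyama, arXiv:math/9902099.

[15] M. Pillin, *Replica-deformation of the SU(2)-invariant Thirring model via solutions of the qKZ equation* (1999).

[16] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. 120 (1979) 253.

[17] G. Delfino, P. Simonetti and J. L. Cardy, Phys. Lett. B 387 (1996) 327.

[18] S. Lukyanov and A. Zamolodchikov, arXiv:hep-th/9611238.

[19] V. Fateev, S. Lukyanov, A. Zamolodchikov and Al. Zamolodchikov, Nucl. Phys. B 516 (1998) 652.
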